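# A short proof of the prescribed Hermitian–Yang–Mills tensor theorem for Higgs bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Fan, Wang, Yang and Yau on prescribing the Hermitian–Yang–Mills tensor of a Higgs bundle over a compact Hermitian manifold. One computation at one point shows that the metric depends on its tensor in a locally Lipschitz way in the sup norm. This inequality gives uniqueness, openness and closedness. No Bochner formula, torsion estimate or Calabi-type gradient estimate is needed.

## 1. Introduction

Let $(M,\omega)$ be a compact Hermitian manifold and $E$ a holomorphic vector bundle over $M$. Let $\theta$ be an $\operatorname{End}E$-valued $(1,0)$-form with $\bar\partial\theta=0$. We do not assume $\theta\wedge\theta=0$. A Hermitian metric $h$ on $E$ has a Chern connection $\nabla^h$ and a Higgs connection $D^h=\nabla^h+\theta+\theta_h^\star$. Its Hermitian–Yang–Mills tensor is the Hermitian form

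$$
S(h)=\Lambda_\omega\big(\sqrt{-1}\,R^{D^h}\big)=h(K_h\,\cdot\,,\cdot),
\qquad K_h=\sqrt{-1}\,\Lambda_\omega (D^h)^2 .
$$

**Theorem.** *Suppose that $S(h_0)>0$ for some smooth Hermitian metric $h_0$. Then for every smooth positive definite Hermitian form $P$ on $E$ there is a unique smooth Hermitian metric $h$ with $S(h)=P$.*

*More generally, if $P>0$ is of class $C^{\ell,\alpha}$, with $\ell\ge0$ and $0<\alpha<1$, there is a unique solution of class $C^{\ell+2,\alpha}$.*

### Previous results

In rank one the equation is of Kazdan–Warner type [KW]. Wang, Yang and Yau [WYY] proved the smooth statement when $\omega$ is Kähler and $\theta=0$. Fan, Wang, Yang and Yau proved it in general [FWYY, Theorem 1.1], together with the Hölder statement for $\ell\ge2$ [FWYY, Theorem 5.7].

Their proof is a continuity method resting on three separate arguments: a comparison theorem, injectivity of the linearization, and a $C^1$ estimate. The last is the longest. The equation is a system that is quadratic in the gradient, and for such systems a $C^0$ bound does not in general give a $C^1$ bound.

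### What is new

The contribution is the proof, which also covers $\ell=0,1$. In [FWYY], comparison is used to bound solutions and to prove uniqueness. We use it to bound *differences* of solutions:

$$
\|h-k\|_{C^0}\le C\,\|S(h)-S(k)\|_{C^0}. \tag{$*$}
$$

This makes the other two arguments unnecessary.

| Step | In [FWYY] | Here |
|---|---|---|
| Comparison | Bochner–Kodaira identities, integration against $(hh_0^{-1})^m$, torsion estimates, $m\to\infty$ | Four nonnegative terms at one point |
| Injectivity of the linearization | A separate Bochner formula | Differentiate $(*)$ |
| Closedness | Calabi-type $C^1$ estimate using the Bianchi identity with torsion, then $W^{k,p}$ and Schauder estimates | $(*)$ and interpolation give the $C^{2,\alpha}$ bound directly from the Schauder estimate |

The proof uses no result of [WYY] or [FWYY]. It also avoids the other usual tools for such equations: heat flow, blow-up with a Liouville theorem, and regularity theory for nonlinear systems. I could not search the literature, so my comparison is with the proofs and methods that I know.

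Several ingredients have classical sources. Testing a tensor inequality on a null vector is the idea of Hamilton's maximum principle [Ha]. Order-preserving homogeneous maps are well known to be nonexpansive in Thompson's metric [Th], and this suggests $(*)$. For scalar equations, I recall from Amann and Crandall [AC] the device of absorbing a quadratic gradient term by interpolating the difference of two nearby solutions.

## 2. Preliminaries

### Two linear facts

Let $V$ be the real vector bundle of Hermitian forms on $E$, with the metric and metric connection $\nabla$ induced by $h_0$. Fix $\alpha\in(0,1)$. Write $C^s$ for the Hölder space of sections of $V$, so that $C^{\ell+\alpha}=C^{\ell,\alpha}$, and write $\|\cdot\|_s$ for its norm. Let $C^s_+\subset C^s$ be the open convex cone of positive definite sections.

Locally, write $\omega=\sqrt{-1}\,g_{a\bar b}\,dz^a\wedge d\bar z^b$ and $\Delta=g^{a\bar b}\partial_a\partial_{\bar b}$. Scale the underlying Riemannian metric by a constant so that

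$$
A=1+\nabla^*\nabla
$$

has the same second-order part as $-\Delta$. Besides basic functional analysis, we use two textbook facts.

**(F1) Schauder theory** [J, §§1.4–1.5]. For every integer $\ell\ge0$, the positive self-adjoint elliptic operator $A$ is an isomorphism $C^{\ell+2+\alpha}\to C^{\ell+\alpha}$.

**(F2) Interpolation** [Hö, Appendix A], transferred to $M$ by a partition of unity. For $0<s<2+\alpha$ there is a constant $C$ such that, for all $u\in C^{2+\alpha}$,

$$
\|u\|_s\le C\,\|u\|_0^{1-\sigma}\,\|u\|_{2+\alpha}^{\sigma},
\qquad \sigma=\frac{s}{2+\alpha}.
$$

### The operator in a frame

In a local holomorphic frame, identify Hermitian forms with matrices by $h(v,w)=w^*hv$, where $*$ is conjugate transpose. Write $\theta=\theta_a\,dz^a$. The Chern curvature is $F_h=\bar\partial(h^{-1}\partial h)$, and $\theta_h^\star=h^{-1}\theta_b^*h\,d\bar z^b$.

Since $\bar\partial\theta$ and its adjoint vanish, the $(1,1)$-part of $(D^h)^2$ is $F_h+\theta\wedge\theta_h^\star+\theta_h^\star\wedge\theta$. Hence

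$$
K_h=g^{a\bar b}\Big(-\partial_{\bar b}(h^{-1}\partial_ah)+[\theta_a,\,h^{-1}\theta_b^*h]\Big).
$$

The matrix of $S(h)$ is $hK_h$, that is,

$$
S(h)=-\Delta h+g^{a\bar b}\Big((\partial_bh)^*h^{-1}\partial_ah+h\theta_ah^{-1}\theta_b^*h-\theta_b^*h\theta_a\Big). \tag{1}
$$

Thus $S(h)$ is Hermitian, and $S(\lambda h)=\lambda S(h)$ for constants $\lambda>0$. The map $S:C^{2+\alpha}_+\to C^\alpha$ is smooth, because it is built from derivatives, products and matrix inversion. Formula (1) also shows that

$$
S(h)=Ah+N(h),\qquad N(h)=B_0(h)+B_1(h)(\nabla h)+B_2(h)(\nabla h,\nabla h), \tag{2}
$$

where the tensors $B_i(h)$ are smooth functions of the point $x$ and the positive form $h(x)$.

## 3. Comparison and stability

The statement of the next lemma is [FWYY, Corollary 3.3]. We give a pointwise proof.

**Lemma 1.** *Let $h,k$ be $C^2$ metrics and $c>0$ a constant. If $S(k)>0$ and $S(h)\le c\,S(k)$, then $h\le c\,k$.*

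*Proof.* By compactness, the ratio $h(v,v)/k(v,v)$ attains its maximum $\lambda>0$ at some point $x$ and some nonzero $v\in E_x$. We must show that $\lambda\le c$. Put $q=\lambda k$, so that $q-h\ge0$ on $M$.

Choose coordinates centred at $x$ with $g_{a\bar b}(x)=\delta_{ab}$. Choose a holomorphic frame with $dq(x)=0$; multiplying any holomorphic frame by $I-\sum_a z^a(q^{-1}\partial_aq)(x)$ gives one. Extend $v$ as a constant vector in this frame.

At $x$ we have $q-h\ge0$ and $v^*(q-h)v=0$, so $hv=qv$. Call this vector $w$. By (1), at $x$,

$$
\begin{aligned}
v^*\big(S(h)-S(q)\big)v
={}&\Delta\big(v^*(q-h)v\big)+\sum_a\big((\partial_ah)v\big)^*h^{-1}\big((\partial_ah)v\big)\\
&+\sum_a(\theta_a^*w)^*(h^{-1}-q^{-1})(\theta_a^*w)+\sum_a(\theta_av)^*(q-h)(\theta_av).
\end{aligned}
$$

The first term is nonnegative because $v^*(q-h)v$ has a minimum at $x$. The other three are nonnegative because $0<h\le q$, which implies $h^{-1}\ge q^{-1}>0$. Therefore, at $x$,

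$$
\lambda\,v^*S(k)v=v^*S(q)v\le v^*S(h)v\le c\,v^*S(k)v .
$$

Since $v^*S(k)v>0$, we get $\lambda\le c$. ∎

For $c\ge1$, let $\mathcal M_c$ be the set of $C^2$ metrics $h$ with

$$
c^{-1}S(h_0)\le S(h)\le c\,S(h_0).
$$

**Lemma 2.** *Every $h\in\mathcal M_c$ satisfies $c^{-1}h_0\le h\le c\,h_0$. Moreover, there is a constant $C_c$ such that*

$$
\|h-k\|_0\le C_c\,\|S(h)-S(k)\|_0\qquad\text{for all }h,k\in\mathcal M_c. \tag{3}
$$

*Proof.* The first claim is Lemma 1 applied to the pairs $(h,h_0)$ and $(h_0,h)$.

Put $\varepsilon=\|S(h)-S(k)\|_0$. Since $S(k)\ge c^{-1}S(h_0)>0$, we have $S(h)\le(1+C\varepsilon)S(k)$, with $C$ independent of $h$ and $k$. Lemma 1 gives

$$
h-k\le C\varepsilon\,k\le Cc\,\varepsilon\,h_0 .
$$

Exchanging $h$ and $k$ gives the same bound for $k-h$, and (3) follows. ∎

## 4. Proof of the theorem

Uniqueness is Lemma 1 with $c=1$, applied in both directions. For existence, consider

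$$
\mathcal R=\{P\in C^\alpha_+ : P=S(h)\text{ for some }h\in C^{2+\alpha}_+\}.
$$

This set contains $S(h_0)$. We show that it is open and closed in $C^\alpha_+$.

### Openness

Let $S(h)\in\mathcal R$, and let $L:C^{2+\alpha}\to C^\alpha$ be the derivative of $S$ at $h$. Suppose that $Lu=0$. For a suitable $c$ and all small $t$ we have $h+tu\in\mathcal M_c$, so (3) gives

$$
|t|\,\|u\|_0\le C_c\,\|S(h+tu)-S(h)\|_0=o(|t|).
$$

Hence $u=0$, and $L$ is injective.

By (2), $L-A$ is a first-order operator with $C^\alpha$ coefficients, so it is compact as a map $C^{2+\alpha}\to C^\alpha$. By (F1) and the Fredholm alternative, $L$ is an isomorphism. The inverse function theorem shows that $\mathcal R$ contains a neighbourhood of $S(h)$.

### Closedness

Let $h_j\in C^{2+\alpha}_+$, and suppose that $P_j=S(h_j)\in\mathcal R$ converges in $C^\alpha$ to some $P\in C^\alpha_+$. Then all $h_j$ lie in a single $\mathcal M_c$. By Lemma 2, they satisfy $c^{-1}h_0\le h_j\le c\,h_0$ and form a Cauchy sequence in $C^0$. So they converge uniformly to a continuous metric $h$.

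We claim that $\|h_j\|_{2+\alpha}$ is bounded. Below, $C$ denotes constants independent of the terms of the sequence.

The $h_j$ take values in a fixed compact set of positive forms. Hence $\|B_i(h_j)\|_0\le C$ and $\|B_i(h_j)\|_\alpha\le C(1+\|h_j\|_\alpha)$. Apply (F1) to $Ah_j=P_j-N(h_j)$, and use the elementary product rule

$$
\|f_1f_2\|_\alpha\le C\big(\|f_1\|_\alpha\|f_2\|_0+\|f_1\|_0\|f_2\|_\alpha\big).
$$

This gives

$$
\|h_j\|_{2+\alpha}\le C\Big(\|h_j\|_\alpha\|h_j\|_1^2+\|h_j\|_1\|h_j\|_{1+\alpha}\Big). \tag{4}
$$

The two displayed terms come from $B_2$. They dominate the remaining terms up to a constant, because $\|P_j\|_\alpha\le C$ and because $h_j\ge c^{-1}h_0$ bounds each norm of $h_j$ away from zero.

Suppose that the claim fails. Write $\|h_j\|_{2+\alpha}=R_j^{2+\alpha}$, and pass to a subsequence with $R_j\to\infty$. Let $0<s<2+\alpha$ and $\sigma=s/(2+\alpha)$. For a fixed index $m$, apply (F2) to the difference $h_j-h_m$:

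$$
\|h_j\|_s\le\|h_m\|_s+C\,\|h_j-h_m\|_0^{1-\sigma}\big(R_j^{2+\alpha}+R_m^{2+\alpha}\big)^{\sigma}.
$$

Divide by $R_j^s$ and let $j\to\infty$:

$$
\limsup_{j\to\infty}R_j^{-s}\|h_j\|_s\le C\,\|h-h_m\|_0^{1-\sigma}.
$$

The right side tends to $0$ as $m\to\infty$. Therefore

$$
\|h_j\|_s=o(R_j^s). \tag{5}
$$

Insert (5), with $s=\alpha$, $1$ and $1+\alpha$, into (4). We obtain

$$
R_j^{2+\alpha}\le o(R_j^{\alpha}R_j^2)+o(R_jR_j^{1+\alpha})=o(R_j^{2+\alpha}),
$$

a contradiction. This proves the claim.

By Arzelà–Ascoli, $h\in C^{2+\alpha}_+$ and a subsequence of $h_j$ converges to $h$ in $C^2$. Hence $S(h)=P$, and $P\in\mathcal R$.

### Conclusion and regularity

Since $C^\alpha_+$ is convex, it is connected, so $\mathcal R=C^\alpha_+$. This proves the theorem for $\ell=0$.

Now let $P\in C^{\ell+\alpha}_+$ with $\ell\ge1$, and let $h\in C^{2+\alpha}_+$ be the solution. If $h\in C^{i+1+\alpha}$ for some $1\le i\le\ell$, then $Ah=P-N(h)\in C^{i+\alpha}$. By (F1), including the injectivity of $A$ on $C^{2+\alpha}$, we get $h\in C^{i+2+\alpha}$. By induction $h\in C^{\ell+2+\alpha}$. In particular, $h$ is smooth when $P$ is smooth. ∎

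## 5. Remarks

**Why no gradient estimate is needed.** A $C^0$ bound alone gives $O(R_j^s)$ in (5), which just fails to contradict (4). For general systems this failure is real. The maps $u_j(t)=e^{\sqrt{-1}jt}$ on the circle are bounded and solve $u''+|u'|^2u=0$, yet their derivatives are unbounded. Uniform *convergence* improves $O$ to $o$, and Lemma 2 supplies it.

**The integral hypothesis.** The variant [FWYY, Theorem 5.8] follows by the conformal change used there. Suppose that $M$ is connected and $\partial\bar\partial\omega^{n-1}=0$, where $n=\dim_{\mathbb C}M$. Assume only that the least eigenvalue $\kappa$ of $K_{h_0}$ has positive integral. Choose a smooth function $\varphi\le\kappa$ with mean $\mu>0$. On such a manifold, every smooth function of mean zero equals $\Delta f$ for some smooth $f$ [G], so we can solve $\Delta f=\mu-\varphi$. Then

$$
K_{e^{-f}h_0}=K_{h_0}+(\Delta f)\,\mathrm{Id}\ge\mu\,\mathrm{Id},
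$$

and the theorem applies with $e^{-f}h_0$ in place of $h_0$.

## References

References not listed in [FWYY] are cited from memory. The proof of the theorem relies on the literature only for (F1) and (F2).

- **[AC]** H. Amann and M. G. Crandall, On some existence theorems for semi-linear elliptic equations, *Indiana Univ. Math. J.* 27 (1978), 779–790.
- **[FWYY]** J. Fan, M. Wang, X. Yang and S.-T. Yau, Existence of Hermitian metrics with prescribed Hermitian-Yang-Mills tensors II, arXiv preprint, April 2026.
- **[G]** P. Gauduchon, La 1-forme de torsion d'une variété hermitienne compacte, *Math. Ann.* 267 (1984), 495–518.
- **[Ha]** R. S. Hamilton, Three-manifolds with positive Ricci curvature, *J. Differential Geom.* 17 (1982), 255–306.
- **[Hö]** L. Hörmander, The boundary problems of physical geodesy, *Arch. Rational Mech. Anal.* 62 (1976), 1–52.
- **[J]** D. Joyce, *Compact Manifolds with Special Holonomy*, Oxford University Press, 2000.
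- **[KW]** J. L. Kazdan and F. W. Warner, Curvature functions for compact 2-manifolds, *Ann. of Math.* 99 (1974), 14–47.
- **[Th]** A. C. Thompson, On certain contraction mappings in a partially ordered vector space, *Proc. Amer. Math. Soc.* 14 (1963), 438–443.
- **[WYY]** M. Wang, X. Yang and S.-T. Yau, Existence of Hermitian metrics with prescribed Hermitian-Yang-Mills tensors I, arXiv:2603.10611.
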